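# HESSIANS OF SPECTRAL ZETA FUNCTIONS BY A CONTOUR SHIFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a geometric operator of Laplace type on a closed $n$-manifold, with zeta function $Z(s)$. Okikiolu proved that the Hessian of $\Gamma(s)Z(s)/\Gamma(s-n/2)$ with respect to the metric is given by a pseudodifferential operator $T_s=U_s+V_s$, entire in $s$, where $U_s$ and $V_s$ are polyhomogeneous of degrees $n-2s$ and $2$. We give a short proof of this theorem and of her formula for the leading symbol of $U_s$. An identity for the product of two Gaussians reduces the problem to one double integral. The Mellin transform of this integral has two sequences of poles, one giving $U_s$ and the other $V_s$.

## 1. Introduction.

Let $M$ be a closed smooth manifold of dimension $n$, and let $E$ be a tensor bundle over $M$. A metric $g$ determines a volume element $dV$, a total volume $V$, a connection $\nabla$ on $E$, and an $L^2$ pairing $\langle\!\langle\ ,\ \rangle\!\rangle$ on tensor fields, which we extend complex bilinearly. We study the operators

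$$F=V^{2/n}L+c_0,\qquad L=\nabla^*\nabla+\mathcal R, \tag{1.1}$$

on $C^\infty(E)$. Here $c_0$ is a constant, and the endomorphism $\mathcal R$ is the image of the curvature tensor under a fixed $O(n)$-equivariant linear map. The operator $F$ does not change when $g$ is multiplied by a constant. As in [Ok2], we assume that $F$ is self-adjoint and non-negative, and that $d=\dim\ker F$ is constant for metrics near $g$.

Let $Z(s)=\sum\lambda_j^{-s}$, summed over the non-zero eigenvalues of $F$, and put

$$S=s-n/2,\qquad \mathcal Z(s)=\frac{\Gamma(s)Z(s)+d/s}{\Gamma(S)}. \tag{1.2}$$

The term $d/s$ is independent of the metric and makes $\mathcal Z$ entire. For a symmetric 2-tensor $h\in C^\infty(S^2M)$, primes denote $\sigma$-derivatives at $\sigma=0$ along $g+\sigma h$, and $\operatorname{Hess}\mathcal Z(s)(h,h)=\mathcal Z(s)''$. The next two theorems are due to Okikiolu [Ok2].

**Theorem 1.** (i) *For each $s\in\mathbb C$ there is exactly one symmetric pseudodifferential operator $T_s$ on $C^\infty(S^2M)$ with*

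$$\operatorname{Hess}\mathcal Z(s)(h,h)=\langle\!\langle h,T_sh\rangle\!\rangle. \tag{1.3}$$

*It depends analytically on $s$.*

(ii) *We have $T_s=U_s+V_s$, where $U_s/\Gamma(1-S)$ and $V_s/\Gamma(1-S)$ are entire families of polyhomogeneous operators of degrees $n-2s$ and $2$. Thus $U_s$ and $V_s$ have at most simple poles, located at $s=n/2+1,\,n/2+2,\dots$. At these points the poles cancel, and the symbol expansion of $T_s$ has a logarithmic part, equal to $-2\log|\xi|$ times the symbol of the residue of $U_s$.*

(iii) *The symbol expansion of $U_s$ can be computed locally from the complete symbol of $F$, regarded as a function of the metric. Its term $u_s$ of homogeneity $n-2s$ is given by the rule* (5.7)–(5.8).

(iv) *For every $k$, $\operatorname{Hess}\partial_s^k\mathcal Z(s)(h,h)=\langle\!\langle h,\partial_s^kT_sh\rangle\!\rangle$. The principal symbol of $\partial_s^kU_s$ is the leading term of $\partial_s^ku_s$, unless the latter vanishes identically.*

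In local coordinates the variation of $L$ in the direction $h$ satisfies

$$V^{2/n}L'_h=\sum_{|\alpha|+|\beta|\le2}A_{\alpha\beta}(\partial^\alpha h)\,\partial^\beta, \tag{1.4}$$

where $A_{\alpha\beta}$ is, at each point, a linear map from symmetric matrices to $\operatorname{End}E_x$. This operator equals $F'$ when $V'=0$.

**Theorem 2.** *Use coordinates that are orthonormal at $x$, and let*

$$C(s)=(4\pi)^{-n/2}\,\Gamma(1-S)^2/\Gamma(2-2S).$$

*For $|\xi|=1$ and $h,\tilde h\in S^2_xM$,*

$$\langle h,u_s(x,\xi)\tilde h\rangle=V^{-(2s+4)/n}C(s)\sum_{\substack{|\alpha|+|\beta|=2\\|\gamma|+|\delta|=2}}u(\partial^\alpha,\partial^\beta,\partial^\gamma,\partial^\delta)\operatorname{tr}\big(A_{\alpha\beta}(h)A_{\gamma\delta}(\tilde h)\big). \tag{1.5}$$

*The coefficients $u$ are unchanged when the pairs $(\alpha,\beta)$ and $(\gamma,\delta)$ are exchanged. With the abbreviations*

$$\begin{gathered}\Xi=\xi_j\xi_k\xi_p\xi_q,\qquad Y_0=\delta_{jk}\delta_{pq}+\delta_{jp}\delta_{kq}+\delta_{jq}\delta_{kp},\\ Y_2=\delta_{jp}\xi_k\xi_q+\delta_{kq}\xi_j\xi_p+\delta_{jq}\xi_k\xi_p+\delta_{kp}\xi_j\xi_q,\end{gathered}$$

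*they are*

$$\begin{aligned}
&\text{(a)}&u(\partial_j\partial_k,I,\partial_p\partial_q,I)&=4(4S^2-1)\,\Xi,\\
&\text{(b)}&u(\partial_j,\partial_k,\partial_p\partial_q,I)&=-2(4S^2-1)\,\Xi,\\
&\text{(c)}&u(\partial_j,\partial_k,\partial_p,\partial_q)&=(4S^2+2S-2)\,\Xi-(2S-1)\delta_{kq}\xi_j\xi_p,\\
&\text{(d)}&u(I,\partial_j\partial_k,\partial_p\partial_q,I)&=(4S^2-2S)\,\Xi+(2S-1)\delta_{jk}\xi_p\xi_q,\\
&\text{(e)}&u(I,\partial_j\partial_k,\partial_p,\partial_q)&=-(2S^2+S-1)\,\Xi+(S-\tfrac12)(\delta_{jq}\xi_k\xi_p+\delta_{kq}\xi_j\xi_p-\delta_{jk}\xi_p\xi_q),\\
&\text{(f)}&u(I,\partial_j\partial_k,I,\partial_p\partial_q)&=(S^2+S)\,\Xi+\tfrac{S-1}2(\delta_{jk}\xi_p\xi_q+\delta_{pq}\xi_j\xi_k)-\tfrac S2Y_2+\tfrac14Y_0.
\end{aligned}$$

*Remark.* The arXiv version of [Ok2] prints the volume factor in (1.5) as $V^{(2s-n)/n}$. The scaling argument in Section 2 gives the power stated here. The two agree for $V=1$, which is the case worked out in [Ok2].

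These theorems arose from the search for metrics that extremize determinants and zeta functions; see [OPS], [BCY], [Ri], [Ok1]. They were applied to Laplacians on forms in [OW], and extended to the square of the Dirac operator in [Mø].

The only earlier proof we know of is that of [Ok2]. Its main term is a product of two differentiated heat kernels, which contains negative powers of both time variables. That proof expands the product in normal coordinates, estimates the remainder (Lemma 6.2 there), and shows that the non-integrable terms cancel (Lemma 6.3). It then separates $U_s$ from $V_s$ by a double Taylor expansion (Lemmas 6.4 and 6.5). The null space and the large times are treated by separate arguments (Sections 3 and 4).

Our proof uses none of those lemmas. It has three steps.

**Step 1.** Write the heat kernel as a cut-off Gaussian plus a smooth remainder. Every term containing the remainder is entire and of degree $2$. This disposes of the null space, the large times and the off-diagonal region together.

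**Step 2.** Leave the derivatives on the two Gaussians and multiply them on the Fourier side. If the two times are $t\tau$ and $t(1-\tau)$, the derivatives contribute only a polynomial in $\tau$, $1/t$ and $\xi$. Nothing singular appears at $\tau=0,1$, so no cancellation has to be proved and no spatial expansion is needed.

**Step 3.** What remains is an integral
$$\iint t^{z-1}P(t,\tau)\,e^{-t\tau(1-\tau)\lambda}\,d\tau\,dt,\qquad\lambda=1+|\xi|^2,$$
with $P$ smooth and $z-S\in\{0,1,2\}$. Its Mellin transform in $\lambda$ is
$$\Gamma(\omega)\iint t^{z-\omega-1}\big(\tau(1-\tau)\big)^{-\omega}P\,d\tau\,dt.$$
The poles coming from $t=0$ move with $s$ and give $U_s$. Those coming from $\tau=0,1$ are fixed and give $V_s$.

From [Ok2] we keep the use of Duhamel's formula and of scale invariance, the variables $(t,\tau)$, and the evaluation of $u_s$ by Beta integrals. The substitution in Step 2 is the usual Feynman parameter computation for a loop with two propagators; compare [BV]. Step 3 is the classical Mellin method [BH]. Its conclusion is a simple case of the singular asymptotics lemma [BS] and of Melrose's push-forward theorem (see [GG]), and we prove it directly.

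Section 2 lists the standard facts that we use, and Section 3 contains the variation formulas. Step 1 is carried out in Section 4. Step 2 and the proof of Theorem 2 occupy Section 5. In Section 6 we carry out Step 3 and finish the proof of Theorem 1.

## 2. Background and conventions.

**Scaling.** Write $g=\theta^2g_0$ with $\theta=V^{1/n}$. Passing from $g_0$ to $g$ multiplies the Hessian by $\theta^{-4}$ and the pairing on $S^2M$ by $\theta^{n-4}$. Hence $T_s(g)=\theta^{-n}T_s(g_0)$. In orthonormal coordinates, the same passage multiplies the coefficients $A_{\alpha\beta}$ with $|\alpha|+|\beta|=2$ by $\theta^2$, and divides $|\xi|$ by $\theta$. This accounts for the factor $\theta^{-n}\theta^{-4}\theta^{n-2s}=V^{-(2s+4)/n}$ in (1.5). From now on $V=1$ at $g$.

**Symbols.** A symbol is *polyhomogeneous of degree $\mu$* if it has an expansion in homogeneous terms of degrees $\mu,\mu-1,\dots$, any of which may vanish. For an affine function $\mu(s)$, we call $a_s$ an *entire family of degree $\mu(s)$* if $(1+|\xi|^2)^{-\mu(s)/2}a_s$ is entire with values in the Fréchet space of polyhomogeneous symbols of degree $0$. For operators we also require the kernel off the diagonal to be entire.

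We use the same language for functions $f(\lambda)$ of $\lambda\ge1$ with values in a Fréchet space. If $f$ has degree $\mu$, then $f(1+|\xi|^2)$ has degree $2\mu$.

Let $\Omega$ be a small chart over which $E$ is trivial. Let $w=w(x,y)$ be the vector $-\exp_x^{-1}y$, written in a smooth orthonormal frame. Then $|w|=\operatorname{dist}(x,y)$, and $w=W(x,y)(x-y)$ with $W$ smooth and invertible. If the coordinates are orthonormal at $x_0$, we choose the frame so that $W(x_0,x_0)=I$.

For $h,\tilde h$ supported in $\Omega$ we shall meet the bilinear forms

$$(2\pi)^{-n}\int\!\!\iint e^{iw\cdot\xi}\,a(x,y,\xi)\big[\partial^\alpha h(x),\partial^\gamma\tilde h(y)\big]\,dx\,dy\,d\xi, \tag{2.1}$$

where the amplitude $a$ is a symbol with values in bilinear forms on symmetric matrices. The inner integral decreases rapidly in $\xi$, and (2.1) is continuous in $a$ on each symbol space.

Since $w\cdot\xi=(x-y)\cdot W^T\xi$, a linear change of $\xi$ brings (2.1) to standard form. By the usual calculus [Sh, Chapter I], it equals $\langle\!\langle h,T\tilde h\rangle\!\rangle$ for a pseudodifferential operator $T$ whose order exceeds that of $a$ by $|\alpha|+|\gamma|$. Polyhomogeneity and holomorphic dependence on parameters pass from $a$ to $T$. The symbol expansion of $T$ is computed from derivatives of $a$ on the diagonal. At $x_0$ its leading term is that of $(-i\xi)^\alpha(i\xi)^\gamma a(x_0,x_0,\xi)$.

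**The heat kernel.** Let $H_t=e^{-tF}$ and $\Theta(t)=\operatorname{tr}H_t$, and let $\Pi$ be the projection onto $\ker F$. Kernels are taken relative to $dV$. Put $e_t(w)=(4\pi t)^{-n/2}e^{-|w|^2/4t}$. We use three facts from [BGV, Chapter 2]. The first is the small time expansion, summed by Borel's lemma.

**(H1)** For small $\rho>0$ there is a smooth section $b(t,x,y)\in\operatorname{Hom}(E_y,E_x)$, $t\ge0$, with the following properties. It vanishes for $t\ge1$ and for $\operatorname{dist}(x,y)\ge\rho$, and $b(0,x,x)=I$. If
$$G_t(x,y)=e_t(w)\,b(t,x,y),\qquad Q_t=H_t-G_t,$$
then $Q_t$, extended by zero to $t\le0$, is smooth on $\mathbb R\times M\times M$. The Taylor coefficients of $b$ at $t=0$ are determined near the diagonal by the symbol of $F$, through the transport equations.

**(H2)** For some $\varepsilon>0$, the kernel of $H_t-\Pi$ and all its derivatives in $(t,x,y)$ are $O(e^{-\varepsilon t})$ as $t\to\infty$.

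**(H3)** Along $g+\sigma h$, the heat kernel is smooth in $\sigma$, and $t^{n/2}\Theta(t)$ is smooth in $(t,\sigma)$ up to $t=0$. Duhamel's formula holds: $H_t'=-\int_0^tH_uF'H_{t-u}\,du$.

The chain rule gives, in $\Omega$,

$$\partial_x^\beta G_t(x,y)=\sum_{|\mu|\le|\beta|}(\partial^\mu e_t)(w)\,b_{\beta\mu},\qquad\partial_y^\beta G_t(y,x)=\sum_{|\mu|\le|\beta|}\big((-\partial)^\mu e_t\big)(w)\,\tilde b_{\beta\mu}. \tag{2.2}$$

The coefficients are smooth in $(t,x,y)$ up to $t=0$, and vanish for $t\ge1$. For $|\mu|=|\beta|$, both equal $\delta_{\beta\mu}I$ at $(0,x_0,x_0)$.

**A finite part integral.** Let $f$ be a continuous function on $(0,\infty)$ with values in a Fréchet space. We call $f$ *admissible* if it is $O(t^{-N})$ as $t\to0$ for some $N$, and $f(t)=p(t)+O(e^{-\varepsilon t})$ as $t\to\infty$ for some polynomial $p$ and some $\varepsilon>0$. For large $\Re s$ put

$$\mathcal M_s[f]=\frac1{\Gamma(S)}\int_0^\infty t^s\big(f(t)-p(t)1_{t>1}\big)\,dt.$$

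This operation is linear and commutes with continuous linear maps. For smooth $c$, Taylor's theorem shows that $\int_0^1t^{S-1}c(t)\,dt$ has only simple poles, at $S=0,-1,\dots$. Therefore

$$\mathcal M_s[f]\ \text{ is entire if }\ t^{n/2+1}f(t)\ \text{ is smooth up to }t=0. \tag{2.3}$$

This applies in particular to smooth functions vanishing to infinite order at $0$.

## 3. Variation formulas.

**Lemma 3.1.** *Along $g+\sigma h$, $\mathcal Z$ is a smooth function of $\sigma$ with values in the entire functions. For large $\Re s$,*

$$\mathcal Z(s)'=-\mathcal M_s[\operatorname{tr}F'H_t],\qquad\mathcal Z(s)''=\mathcal M_s\Big[-\operatorname{tr}F''H_t+\int_0^t\operatorname{tr}(F'H_uF'H_{t-u})\,du\Big].$$

*Proof.* We first check that each $\sigma$-derivative of $\Theta(t)-d$ decays exponentially. Since $d$ is constant, $\Pi$ is a Riesz projection around a fixed circle, and is smooth in $\sigma$. Put $\tilde H_t=H_t(I-\Pi)$, and write $\tilde H_t=\tilde H_1^N\tilde H_{t-N}$ with $1\le t-N<2$. The last factor and its $\sigma$-derivatives are bounded in trace norm. For small $\sigma$ and $\varepsilon$ we have $\|\tilde H_1\|\le e^{-\varepsilon}$. Leibniz's rule gives $\partial_\sigma^k(\Theta-d)=O(t^ke^{-\varepsilon t})$.

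Now
$$\mathcal Z(s)=\frac1{\Gamma(S)}\int_0^\infty t^{s-1}\big(\Theta(t)-d\,1_{t>1}\big)\,dt.$$
The first assertion follows from (H3) and the argument for (2.3). Differentiating under the integral gives $\mathcal Z'=\mathcal M_s[\Theta'/t]$ and $\mathcal Z''=\mathcal M_s[\Theta''/t]$, with $p=0$ in both cases. By Duhamel's formula, $\partial_\sigma\Theta=-t\operatorname{tr}\big((\partial_\sigma F)H_t\big)$ for all small $\sigma$. A second application gives $\Theta''$. $\square$

We shall apply $\mathcal M_s$ to the pieces of $\Theta''/t$ separately. These pieces need not decay when $d>0$, but linearity of $\mathcal M_s$ makes that harmless.

**Lemma 3.2.** *There are smooth functions $k_{\beta,s}$ on $\Omega$, entire in $s$, such that for every $D=\sum_{|\beta|\le2}D_\beta\partial^\beta$ with coefficients supported in $\Omega$,*
$$\mathcal M_s[\operatorname{tr}DH_t]=\sum_\beta\int\operatorname{tr}(D_\beta\,k_{\beta,s})\,dV.$$

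*Proof.* Take $k_{\beta,s}(x)=\mathcal M_s\big[\partial_x^\beta H_t(x,y)|_{y=x}\big]$. The number $\partial^\mu e_t(0)$ is a constant multiple of $t^{-(n+|\mu|)/2}$, and is zero for odd $|\mu|$. By (H1), (H2) and (2.2), the function in brackets is admissible and satisfies the condition in (2.3). $\square$

Each term of $L$ carries at most two derivatives in all, shared between the metric and the section on which $L$ acts. So the same is true of $L''$, with $h$ in place of the metric. Also, $V'$ and $V''$ are integrals of pointwise linear and quadratic expressions in $h$, with $V'=\frac12\langle\!\langle g,h\rangle\!\rangle$.

Lemma 3.2, a partition of unity and integration by parts now give two facts.

- We have $\mathcal Z(s)'=\langle\!\langle X_s,h\rangle\!\rangle$, where $X_s$ is smooth and entire.
- If $\langle\!\langle g,h\rangle\!\rangle=0$, then $F'=L'_h$ and $F''=L''+\frac2nV''L$. Hence $-\mathcal M_s[\operatorname{tr}F''H_t]=\langle\!\langle h,D_sh\rangle\!\rangle$, where $D_s$ is an entire family of symmetric differential operators of order at most $2$.

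The remaining term comes from the symmetric bilinear form

$$\mathcal B_s(h,\tilde h)=\mathcal M_s\Big[\int_0^t\operatorname{tr}(L'_hH_uL'_{\tilde h}H_{t-u})\,du\Big]. \tag{3.1}$$

Sections 4 and 5 will show that the function in brackets is admissible for all $h,\tilde h$.

Write a general $h$ as $h_0+c_hg$, where $\langle\!\langle g,h_0\rangle\!\rangle=0$ and $c_h=\langle\!\langle g,h\rangle\!\rangle/n$. The metric $g+\sigma h$ is a constant multiple of $g+\sigma(1+c_h\sigma)^{-1}h_0$. Scale invariance therefore gives

$$\operatorname{Hess}\mathcal Z(s)(h,h)=\mathcal B_s(h_0,h_0)+\langle\!\langle h_0,D_sh_0\rangle\!\rangle-2c_h\langle\!\langle X_s,h_0\rangle\!\rangle. \tag{3.2}$$

## 4. Reducing to the Gaussian part of the heat kernel.

Substituting $H=G+Q$ in (3.1) gives $\mathcal B_s=\mathcal B_s^{GG}+\mathcal B_s^{GQ}+\mathcal B_s^{QG}+\mathcal B_s^{QQ}$.

**Lemma 4.1.** *The form $\mathcal B_s-\mathcal B_s^{GG}$ is given by an entire family of polyhomogeneous operators of degree $2$.*

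*Proof.* For smoothing operators $R_1,R_2$, formula (1.4) gives in local coordinates

$$\operatorname{tr}(L'_hR_1L'_{\tilde h}R_2)=\sum\iint\operatorname{tr}\Big(A_{\alpha\beta}(\partial^\alpha h)(x)\,\partial_x^\beta R_1(x,y)\,A_{\gamma\delta}(\partial^\gamma\tilde h)(y)\,\partial_y^\delta R_2(y,x)\Big)\,dV(x)\,dV(y). \tag{4.1}$$

After integration by parts this is $\langle\!\langle h,\mathcal N(R_1,R_2)\tilde h\rangle\!\rangle$, where $\mathcal N$ is a continuous bilinear map from pairs of smooth kernels to smooth kernels.

The function $\int_0^t\mathcal N(Q_u,Q_{t-u})\,du$ is smooth and vanishes to infinite order at $t=0$. By (H2), it differs from a polynomial of degree at most one by an exponentially decaying term. So (2.3) shows that $\mathcal B_s^{QQ}$ is smoothing and entire.

Since $\mathcal B_s^{QG}(h,\tilde h)=\mathcal B_s^{GQ}(\tilde h,h)$, it remains to treat $\mathcal B_s^{GQ}$. We have $G_u=0$ for $u\ge1$ and $Q_{t-u}=0$ for $u\ge t$, so the $u$-integral may be taken over $[0,1]$. The operators $G_u$ are uniformly bounded on $L^2$, so $\mathcal M_s$ passes inside:

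$$\mathcal B_s^{GQ}(h,\tilde h)=\int_0^1\operatorname{tr}(L'_hG_uL'_{\tilde h}J_{s,u})\,du,\qquad J_{s,u}=\mathcal M_s[Q_{t-u}].$$

By (H1), (H2) and (2.3), $J_{s,u}(x,y)$ is smooth on $[0,1]\times M\times M$ and entire in $s$.

A form containing a factor $G$ vanishes when the supports of $h$ and $\tilde h$ are more than $\rho$ apart. Taking $\rho$ small and using a fine partition of unity, we may assume that both are supported in one chart $\Omega$.

Put $\lambda=1+|\xi|^2$, and recall that $e_u$ has Fourier transform $e^{-u|\xi|^2}=e^ue^{-u\lambda}$. By (4.1) and (2.2), $\mathcal B_s^{GQ}$ is a finite sum of forms (2.1) with amplitudes

$$\xi^\mu\int_0^1e^{-u\lambda}c_s(u,x,y)\,du,\qquad|\alpha|+|\mu|\le2,\quad|\gamma|\le2.$$

Here $c_s$ is smooth, is entire in $s$, and vanishes to infinite order at $u=1$. Integration by parts gives

$$\int_0^1e^{-u\lambda}c_s\,du=\sum_{k<N}\lambda^{-k-1}\,\partial_u^kc_s\big|_{u=0}+\lambda^{-N}\int_0^1e^{-u\lambda}\,\partial_u^Nc_s\,du.$$

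The last term is a symbol of order $-N-1$ in $\lambda$. So the integral is an entire family of degree $-2$ in $\xi$, and the operator has degree $|\alpha|+|\gamma|+|\mu|-2\le2$. $\square$

## 5. The symbol of $U_s$.

We turn to $\mathcal B_s^{GG}$, localized to $\Omega$ as above. Write

$$\bar\tau=1-\tau,\qquad u=t\tau,\qquad v=t\bar\tau,$$

and let $\mathbb E$ denote the mean over $\zeta\in\mathbb R^n$ with respect to the density $(t/\pi)^{n/2}e^{-t|\zeta|^2}$.

**Lemma 5.1.** *For all multiindices $\mu,\nu$,*

$$(\partial^\mu e_u)(w)\,\big((-\partial)^\nu e_v\big)(w)=\frac{(4\pi t)^{-n/2}}{(2\pi)^n}\int e^{iw\cdot\xi}\,e^{-t\tau\bar\tau|\xi|^2}\,p_{\mu\nu}\,d\xi, \tag{5.1}$$

*where $p_{\mu\nu}=i^{|\mu|+|\nu|}\,\mathbb E\big[(\zeta+\bar\tau\xi)^\mu(\zeta-\tau\xi)^\nu\big]$. This is a linear combination of monomials*

$$t^{-m}\tau^l\bar\tau^{l'}\xi^\kappa,\qquad m,l,l'\ge0,\qquad2m+|\kappa|=|\mu|+|\nu|. \tag{5.2}$$

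*Proof.* The left side of (5.1) equals
$$(2\pi)^{-2n}\iint e^{iw\cdot(\eta-\eta')}(i\eta)^\mu(i\eta')^\nu e^{-u|\eta|^2-v|\eta'|^2}\,d\eta\,d\eta'.$$
Substitute $\eta=\zeta+\bar\tau\xi$ and $\eta'=\zeta-\tau\xi$. The Jacobian is $1$, we have $\eta-\eta'=\xi$, and
$$u|\eta|^2+v|\eta'|^2=t|\zeta|^2+t\tau\bar\tau|\xi|^2.$$
This proves (5.1). Odd moments of $\zeta$ vanish, and moments of order $2m$ are multiples of $t^{-m}$. This gives (5.2). $\square$

By (4.1) and (2.2), $\operatorname{tr}(L'_hG_uL'_{\tilde h}G_v)$ is a finite sum of terms

$$\iint(\partial^\mu e_u)(w)\,\big((-\partial)^\nu e_v\big)(w)\;c(u,v,x,y)\big[\partial^\alpha h(x),\partial^\gamma\tilde h(y)\big]\,dx\,dy,$$

with $|\alpha|+|\mu|\le2$ and $|\gamma|+|\nu|\le2$. Here $c$ is smooth for $u,v\ge0$, and vanishes if $u\ge1$ or $v\ge1$.

Insert (5.1) and (5.2). The resulting amplitudes are $O(t^{-n/2-2})$ in a fixed symbol space, uniformly in $\tau$, and they vanish for $t\ge2$. For $\Re S>0$ we may therefore integrate them against $t^s\,du\,dt=t^{s+1}d\tau\,dt$. We find that $\mathcal B_s^{GG}$ is a finite sum of forms (2.1) whose amplitudes are constant multiples of

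$$\frac{(4\pi)^{-n/2}}{\Gamma(S)}\,\xi^\kappa\,\Phi(S+2-m,\,1+|\xi|^2),\qquad0\le m\le2,\qquad|\alpha|+|\gamma|+|\kappa|\le4-2m. \tag{5.3}$$

Here

$$\Phi(z,\lambda)=\int_0^\infty\!\!\int_0^1t^{z-1}P(t,\tau)\,e^{-t\tau\bar\tau\lambda}\,d\tau\,dt, \tag{5.4}$$

and

$$P(t,\tau)=\tau^l\bar\tau^{l'}e^{t\tau\bar\tau}\,c(t\tau,t\bar\tau,x,y). \tag{5.5}$$

We regard $P$ as taking values in the Fréchet space of smooth functions of $(x,y)$.

**Lemma 5.2.** *Let $P$ be smooth and compactly supported on $[0,\infty)\times[0,1]$, with values in a Fréchet space. Define $\Phi$ by* (5.4) *for $\Re z>0$ and $\lambda\ge1$.*

(i) *Near any $z_0$ with $\Re z_0>0$, $\Phi$ is holomorphic with values in the symbols of order $-r$, for every $r$ with $0<r<\min(\Re z_0,1)$.*

(ii) *$\Phi$ continues meromorphically to all $z$, and $\Phi=\Phi_U+\Phi_V$, where $\sin(\pi z)\Phi_U$ and $\sin(\pi z)\Phi_V$ are entire families of degrees $-z$ and $-1$.*

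(iii) *$\Phi_U\sim\sum_{k\ge0}\phi_k(z)\lambda^{-z-k}$, where, by analytic continuation,*

$$\phi_k(z)=\frac{\Gamma(z+k)}{k!}\int_0^1(\tau\bar\tau)^{-z-k}\,\partial_t^kP(0,\tau)\,d\tau. \tag{5.6}$$

The proof is given in Section 6. Define $U_s$ to be the sum of the operators obtained from (5.3) on replacing $\Phi$ by $\Phi_U$. Each of these has degree
$$|\alpha|+|\gamma|+|\kappa|-2(S+2-m),$$
which is $n-2s$ minus a non-negative integer. Replacing $\Phi$ by $\Phi_V$ gives operators of integer degree $|\alpha|+|\gamma|+|\kappa|-2\le2$.

For $2S\notin\mathbb Z$, the two degrees do not differ by an integer. Hence the symbol expansion of $U_s$ is determined by $\mathcal B_s$, and does not depend on the charts and cut-offs. By continuation the same holds for all $s$ away from the poles.

*Proof of Theorem 2.* Work at $x_0=x$. Only the terms with $|\alpha|+|\mu|=|\gamma|+|\nu|=2$ reach degree $n-2s$. By the statement following (2.2), those that contribute have $\mu=\beta$ and $\nu=\delta$, and
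$$c(0,0,x_0,x_0)[h,\tilde h]=\operatorname{tr}\big(A_{\alpha\beta}(h)A_{\gamma\delta}(\tilde h)\big).$$
Including the factor $(-i\xi)^\alpha(i\xi)^\gamma$ from (2.1), each such term carries the polynomial

$$(-i\xi)^\alpha(i\xi)^\gamma p_{\beta\delta}=(-1)^{|\alpha|}\,\xi^{\alpha+\gamma}\;\mathbb E\big[(\zeta+\bar\tau\xi)^\beta(\zeta-\tau\xi)^\delta\big]. \tag{5.7}$$

The coefficient $\phi_0$ in (5.6) is a Beta integral, and $C(s)=(4\pi)^{-n/2}\mathrm B(1-S,1-S)$. So (1.5) holds, with $u(\partial^\alpha,\partial^\beta,\partial^\gamma,\partial^\delta)$ obtained from (5.7) by the substitution

$$t^{-m}\tau^l\bar\tau^{l'}\ \longmapsto\ \frac{\Gamma(S+2-m)}{\Gamma(S)}\cdot\frac{\mathrm B(l+m-1-S,\ l'+m-1-S)}{\mathrm B(1-S,1-S)}. \tag{5.8}$$

This rule is symmetric in $\tau$ and $\bar\tau$. Replacing $\zeta$ by $-\zeta$ in (5.7) then gives the stated symmetry of $u$.

The non-zero moments needed are $\mathbb E[\zeta_j\zeta_k]=\delta_{jk}/2t$ and $\mathbb E[\zeta_j\zeta_k\zeta_p\zeta_q]=Y_0/4t^2$. In the six cases, (5.7) equals

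$$\begin{aligned}
&\text{(a)}\quad\Xi,\qquad\qquad\text{(b)}\quad-\bar\tau\,\Xi,\\
&\text{(c)}\quad\tau\bar\tau\,\Xi-\tfrac1{2t}\delta_{kq}\xi_j\xi_p,\qquad\qquad\text{(d)}\quad\bar\tau^2\,\Xi+\tfrac1{2t}\delta_{jk}\xi_p\xi_q,\\
&\text{(e)}\quad-\tau\bar\tau^2\,\Xi+\tfrac1{2t}\big(\bar\tau\delta_{jq}\xi_k\xi_p+\bar\tau\delta_{kq}\xi_j\xi_p-\tau\delta_{jk}\xi_p\xi_q\big),\\
&\text{(f)}\quad\tau^2\bar\tau^2\,\Xi+\tfrac1{2t}\big(\tau^2\delta_{jk}\xi_p\xi_q+\bar\tau^2\delta_{pq}\xi_j\xi_k-\tau\bar\tau Y_2\big)+\tfrac1{4t^2}Y_0.
\end{aligned}$$

Using $\Gamma(z+1)=z\Gamma(z)$, the rule (5.8) becomes

$$\begin{aligned}
1&\mapsto4(4S^2-1),&\bar\tau&\mapsto2(4S^2-1),&\bar\tau^2&\mapsto4S^2-2S,\\
\tau\bar\tau&\mapsto4S^2+2S-2,&\tau\bar\tau^2&\mapsto2S^2+S-1,&\tau^2\bar\tau^2&\mapsto S^2+S,\\
1/t&\mapsto4S-2,&\tau/t&\mapsto2S-1,&\tau^2/t&\mapsto S-1,\\
\tau\bar\tau/t&\mapsto S,&1/t^2&\mapsto1.
\end{aligned}$$

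Substituting these values gives (a)–(f) of the theorem. $\square$

## 6. The contour shift.

*Proof of Lemma 5.2.* For $\Re z_1,\Re z_2>0$ let

$$\widehat P(z_1,z_2)=\int_0^\infty\!\!\int_0^1t^{z_1-1}(\tau\bar\tau)^{z_2-1}P(t,\tau)\,d\tau\,dt.$$

A cut-off in $\tau$ and the reflection $\tau\mapsto1-\tau$ express this as a sum of two such integrals in which $P$ vanishes near $\tau=1$. For each of these, $N$ integrations by parts in each variable give

$$\prod_{k<N}\frac1{(z_1+k)(z_2+k)}\iint t^{z_1+N-1}\tau^{z_2+N-1}\,\partial_t^N\partial_\tau^N\big(\bar\tau^{z_2-1}P\big)\,d\tau\,dt.$$

So $\widehat P$ continues to $\mathbb C^2$, with simple poles in each variable at $0,-1,-2,\dots$. Away from the poles, it grows at most polynomially when the real parts are bounded. Its residue at $z_1=-k$ is $\frac1{k!}\int_0^1(\tau\bar\tau)^{z_2-1}\partial_t^kP(0,\tau)\,d\tau$.

For $r>0$ such that the line $\Re\omega=r$ misses the points $z+k$ and $1+k$, $k\ge0$, define

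$$R_r(z,\lambda)=\frac1{2\pi i}\int_{\Re\omega=r}\Gamma(\omega)\,\widehat P(z-\omega,1-\omega)\,\lambda^{-\omega}\,d\omega.$$

The Gamma function decays exponentially on vertical lines. Hence $R_r$ is a symbol of order $-r$, locally holomorphic in $z$.

Recall that $e^{-y}=\frac1{2\pi i}\int_{\Re\omega=r}\Gamma(\omega)y^{-\omega}\,d\omega$ for $y,r>0$. Taking $y=t\tau\bar\tau\lambda$ and applying Fubini's theorem gives $\Phi=R_r$ for $0<r<\min(\Re z,1)$. This proves (i).

Now move the line to the right. For $z\notin\mathbb Z$ the poles $\omega=z+k$ and $\omega=1+k$ are simple, and we obtain

$$\Phi(z,\lambda)=\sum_{\Re z+k<r}\phi_k(z)\lambda^{-z-k}+\sum_{1+k<r}\psi_k(z)\lambda^{-1-k}+R_r(z,\lambda), \tag{6.1}$$

where

$$\phi_k(z)=\Gamma(z+k)\operatorname*{Res}_{z_1=-k}\widehat P(z_1,1-z-k),\qquad\psi_k(z)=k!\operatorname*{Res}_{z_2=-k}\widehat P(z-1-k,z_2).$$

The first of these is (5.6). By the residue theorem, the right side of (6.1) is independent of $r>0$ for every $z\notin\mathbb Z$, including those with $\Re z\le0$. It therefore continues $\Phi$ meromorphically.

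The functions $\psi_k$ have at most simple poles, at integers. The same holds for $\phi_k$, since its first factor has poles only at integers with $z+k\le0$, and its second only at integers with $z+k\ge1$. Thus $\sin(\pi z)\phi_k$ and $\sin(\pi z)\psi_k$ are entire.

Let $\chi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
$$\Phi_U=\sum_k\chi(\lambda/\Lambda_k)\,\phi_k(z)\,\lambda^{-z-k},\qquad\Phi_V=\Phi-\Phi_U.$$
Borel's construction applies to the coefficients $\sin(\pi z)\phi_k(z)$, which lie in a Fréchet space of entire functions. So if $\Lambda_k\to\infty$ fast enough, $\sin(\pi z)\Phi_U$ is an entire family of degree $-z$, and (iii) holds.

Given $z_0$, take any large $r$ with $r\notin\mathbb Z$ and $r-\Re z_0\notin\mathbb Z$. By (6.1),
$$\sin(\pi z)\Big(\Phi_V-\sum_{1+k<r}\psi_k(z)\lambda^{-1-k}\Big)$$
is holomorphic near $z_0$ with values in the symbols of order $-r$. This proves (ii). $\square$

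*Proof of Theorem 1.* In (5.3) we have $z=S+2-m$ with $m\in\{0,1,2\}$.

(i) At $S=1,2,\dots$ we have $z\ge1$, so $\Phi$ is holomorphic there by Lemma 5.2(i). By Lemma 5.2(ii), its other possible poles are simple and lie at $S=0,-1,\dots$, where $1/\Gamma(S)$ vanishes. Hence the amplitudes (5.3) are entire.

Together with Lemma 4.1, this shows that $\mathcal B_s$ continues to all $s$ and is the form of a symmetric pseudodifferential operator $K_s$. Near any $s_0$, $K_s$ is holomorphic with values in the operators of any fixed order greater than $\max(n-2\Re s_0,2)$.

The map $h\mapsto h-h_0=c_hg$ is smoothing. So the right side of (3.2) is $\langle\!\langle h,T_sh\rangle\!\rangle$, where $T_s$ is symmetric and $T_s-K_s-D_s$ is an entire family of smoothing operators. Both sides of (1.3) are entire and agree for large $\Re s$, so they agree everywhere. Uniqueness follows by polarization.

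(ii) Put $V_s=T_s-U_s$. It is the sum of the operators arising from $\Phi_V$ and an entire family of degree $2$. The degrees were counted after Lemma 5.2. Since
$$\frac1{\Gamma(S)\Gamma(1-S)}=\pm\frac{\sin\pi z}{\pi},$$
Lemma 5.2(ii) shows that $U_s/\Gamma(1-S)$ and $V_s/\Gamma(1-S)$ are entire families.

At a pole $s_0$ we have
$$T_{s_0}=\partial_s\big[(s-s_0)U_s+(s-s_0)V_s\big]_{s=s_0}.$$
Logarithms arise only from differentiating the powers $|\xi|^{n-2s-k}$ in the first summand. They give $-2\log|\xi|$ times the symbol of the residue of $U_s$.

(iii) By (5.5), $\partial_t^kP(0,\tau)$ is a polynomial in $\tau$. Its coefficients are built from the metric, the $A_{\alpha\beta}$ and the heat coefficients in (H1). So every $\phi_k$ is a finite sum of Beta integrals with locally computable coefficients, and the symbol calculus for (2.1) yields the expansion of $U_s$. The leading term was found in Section 5.

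(iv) By Lemma 3.1, derivatives in $s$ and $\sigma$ commute, so we may differentiate (1.3). Away from the poles, the symbol of $U_s$ differs from $u_s$, for $|\xi|\ge1$, by a holomorphic family of degree $n-2s-1$. The $k$th derivative of this difference is $O\big(|\xi|^{n-2\Re s-1}(1+\log|\xi|)^k\big)$. On the other hand, $\partial_s^ku_s$ is $|\xi|^{n-2s}$ times a polynomial in $\log|\xi|$ whose coefficients are homogeneous of degree $0$. Unless it vanishes identically, its leading term is therefore the principal symbol of $\partial_s^kU_s$. $\square$

*Remark.* The Hessian may also be taken with respect to the Levi-Civita connection of the $L^2$ metric on the space of metrics, as in Section 2 of [Ok2]. This adds the pairing of $X_s$ with a pointwise quadratic expression in $h$. It changes $V_s$ by an entire bundle endomorphism, so both theorems hold for that Hessian too.
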